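\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hL}{\widehat{L}}

\begin{document}
\title[Kirszbraun's Theorem in positive curvature]{Round spheres are the only obstruction to Kirszbraun's Theorem in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $1$-Lipschitz map from a subset of an Alexandrov space of curvature $\geq 1$ to a complete $\mathrm{CAT}(1)$ space extends to the whole space if its image lies in a ball of radius $\pi/2$. Some hypothesis is needed, because a hemisphere does not retract onto its equator. Alexander, Kapovitch and Petrunin conjectured that this example is the only obstruction. We prove their conjecture, with no assumption of local compactness or finite dimension. More precisely, we show that the image always lies in a ball of radius $\pi/2$ unless the map is the restriction of an isometric embedding of a round sphere. This yields a necessary and sufficient condition for any given map to extend.
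\end{abstract}

\maketitle

\section{Introduction}

A short (that is, $1$-Lipschitz) map from a subset of $\RR^m$ to $\RR^n$ has a short extension to $\RR^m$, by Kirszbraun's Theorem \cite{Kir}. The reason is that one can always add one more point to the domain, so that a maximal extension is defined everywhere. For spheres this fails: the identity map of the equator $\mathbb{S}^{m-1}\subset \mathbb{S}^m$, with target $\mathbb{S}^{m-1}$, has no short extension to any further point. Our goal is to find all such maximal maps from a space of curvature $\geq 1$ to a $\mathrm{CAT}(1)$ space. Their description was conjectured by Alexander, Kapovitch and Petrunin \cite[Conjecture 7.3]{AKP11}.

\par
Here is what was known; a detailed account can be found in \cite{AKP24}. Valentine \cite{Val} treated Hilbert spaces, and maps from subsets of $\mathbb{S}^n$ to $\mathbb{S}^n$. Lang and Schroeder \cite{LS} proved that a short map $f:Q\to U$ extends when $Q$ lies in a space $L$ of curvature $\geq\kappa$ and $U$ is complete and $\mathrm{CAT}(\kappa)$. For $\kappa\leq 0$ they need nothing more. For $\kappa>0$, say $\kappa=1$, they assume that $f(Q)$ has diameter at most $\pi/2$. In \cite[Theorem 5.1]{AKP11} this is weakened to the assumption that $f(Q)$ lies in a closed ball of radius $\pi/2$, which is the best general result we know of.

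\par
We show that this last assumption is automatic, with one family of exceptions: if it fails, then $f$ extends to an isometric embedding of a unique round sphere $S\subset L$, and to no point outside $S$. See Theorem \ref{theo:dich} below. The conjecture follows.

\par
As in \cite{AKP11}, we pass to Euclidean cones, and we compare barycenters in the target with the Lang--Schroeder--Sturm inequality \cite{LS}, \cite{St99} in the source. The case of equality in that inequality is known to be rigid, by Sturm \cite{St99} and Yokota \cite{Yok}. For us, however, equality need not hold on any finite configuration, see Remark \ref{rem:main}. We therefore optimize over the weights of the barycenter. The weights may diverge, but the barycenters converge (Proposition \ref{prop:dual}). If their limit is not the tip of the cone, it gives the center of the desired ball. If it is always the tip, then $f$ preserves distances, and so does every short extension of $f$. The round sphere is then built by adjoining midpoints.

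\par
Some consequences, among them an extension theorem for maps to spherical buildings and a criterion for the existence of short retractions, are given in Theorems \ref{theo:pairs} and \ref{theo:conseq} at the end of the paper.

\subsection{Main results}

Throughout, $L$ is a nonempty complete length space of curvature $\geq 1$ in the sense of Alexandrov, of diameter at most $\pi$. The bound on the diameter is the usual convention, which only excludes the line, the half-line, long segments and long circles. Further, $U$ is a nonempty complete $\mathrm{CAT}(1)$ space: points at distance $<\pi$ are joined by a geodesic, and triangles of perimeter $<2\pi$ are thin. Neither space has to be locally compact, separable or geodesic. All metrics are denoted by $d$. Any other value $\kappa>0$ reduces to $\kappa=1$ by scaling.

\par
A \emph{round sphere} is a metric space isometric to the unit sphere of a nonzero real Hilbert space, with the angle metric. Two points at distance $\pi$ form a round sphere. A \emph{hemisphere} of a round sphere is a closed ball of radius $\pi/2$ in it. Given a subset $A$ of a metric space, we call a point $z$ of that space a \emph{center} of $A$ when
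$$
d(z,a)\leq \pi/2 \mbox{ for all $a\in A$},
$$
and a \emph{pole} of $A$ when $d(z,a)=\pi/2$ for all $a\in A$.

\bigskip

The first theorem is the conjecture of Alexander, Kapovitch and Petrunin. The second one describes all short maps, maximal or not.

\begin{theo}
\label{theo:conj}
Let $Q\subsetneq L$ and let $f:Q\to U$ be a short map which has no short extension to a larger subset of $L$. Then
\begin{itemize}
\item[a)] $Q$ is a round sphere, and it has a pole in $L$;
\item[b)] $f$ preserves distances, and $f(Q)$ has no pole in $U$.
\end{itemize}
\end{theo}

\begin{theo}
\label{theo:dich}
Let $Q\subset L$ and let $f:Q\to U$ be a short map. Exactly one of the following holds.
\begin{itemize}
\item[(i)] The set $f(Q)$ has a center in $U$.
\item[(ii)] There are a round sphere $S$ with $Q\subset S\subset L$ and a distance preserving extension $\varphi:S\to U$ of $f$, such that $Q$ lies in no hemisphere of $S$ and $\varphi(S)$ has no pole in $U$.
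\end{itemize}
In case (i), $f$ has a short extension to $L$. In case (ii), every short extension of $f$ to a subset of $L$ is a restriction of $\varphi$. Hence $f$ has a short extension to $L$ if and only if (i) holds, or (ii) holds with $S=L$.
\end{theo}

\begin{proof}[Proof that Theorem \ref{theo:dich} implies Theorem \ref{theo:conj}]
Since $f$ does not extend to $L$, we are in case (ii). By maximality, $Q=S$ and $f=\varphi$. The pole of $Q$ in $L$ is provided by Lemma \ref{lemma:pole} below.
\end{proof}

Theorem \ref{theo:dich} is proved in Section \ref{sec:proof}.

\begin{rem}[On the statement of Theorem \ref{theo:dich}]
\label{rem:main}
$ $
\begin{enumerate}
\item The existence of an extension in case (i) is \cite[Theorem 5.1]{AKP11}. What is new is the alternative itself and the description of case (ii). We include a proof for case (i), since it takes only a few lines from Proposition \ref{prop:dual}.
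\item Case (ii) cannot be detected on finite subsets. Let $L=U$ be the unit sphere of $\ell^2$, let $Q$ be a dense and linearly independent subset, and let $f$ be the inclusion. Every finite subset of $Q$ lies in an open hemisphere, but $Q$ has no center.
\item The convention on the diameter loses little. If $L$ is one of the excluded one-dimensional spaces and $U$ is geodesic, then all short maps extend: pass to the closure of the domain, fill the gaps by geodesics, and extend by constants at the ends. For general $U$ the convention is needed. Indeed, let $U$ consist of two vertices joined by edges of lengths $\pi+1/k$, for $k\geq 1$. The map sending the two components of $\RR\setminus(0,\pi)$ to the two vertices is short and maximal.
\end{enumerate}
\end{rem}

\section{Preliminary results}

\subsection{Ultrapowers}
Fix a nonprincipal ultrafilter on $\mathbb{N}$ and let $\hL\supset L$ be the metric ultrapower of $L$. It is a complete geodesic space of curvature $\geq 1$ and of diameter at most $\pi$, see \cite{AKP24}. We say that $m$ lies \emph{between} $a$ and $b$ if $d(a,m)+d(m,b)=d(a,b)$. The following standard fact lets us return from $\hL$ to $L$.

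\begin{lemma}
\label{lemma:ultra}
Let $a,b\in L$ and $0<t<d(a,b)$. If only one point of $\hL$ lies between $a$ and $b$ at distance $t$ from $a$, then this point belongs to $L$.
\end{lemma}

\begin{proof}
As $L$ is a length space, there are $x_k\in L$ with $d(a,x_k)\to t$ and $d(x_k,b)\to d(a,b)-t$. If this sequence were not Cauchy, two of its subsequences would stay termwise at distance at least some $\varepsilon>0$, and would define two such points of $\hL$. So it converges in $L$, and its limit is the point in question.
\end{proof}

\subsection{Cones and comparison inequalities}
For points $x,y$ of a metric space $X$, put
$$
\ip{x}{y}=\cos\big(\min(d(x,y),\pi)\big).
$$
The Euclidean cone $\Cone(X)$ consists of the points $sx$ with $s\geq 0$ and $x\in X$, where all the $0x$ are identified to the tip $0$. We put $|sx|=s$ and $\ip{sx}{ty}=st\ip{x}{y}$. The metric of the cone is given by
$$
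d(u,v)^2=|u|^2+|v|^2-2\ip{u}{v}.
$$
We identify the set $X$ with $\{u : |u|=1\}$, but distances between points of $X$ refer to the metric of $X$ unless we are working in the cone. For $x\in X$, the function
$$
u\mapsto\ip{u}{x}=\lim_{s\to\infty}\big(s-d(u,sx)\big)
$$
is $1$-Lipschitz on the cone.

\par
We use three known results.
\begin{itemize}
\item The space $\Cone(U)$ is complete and $\mathrm{CAT}(0)$, see \cite[I.5.9 and II.3.14]{BH}.
\item The space $\Cone(\hL)$ is complete, geodesic and of curvature $\geq 0$, see \cite[Section 4]{BGP} or \cite{AKP24}.
\item In a complete geodesic space of curvature $\geq 0$, the Lang--Schroeder--Sturm inequality
\begin{equation}
\label{eq:LSS}
\sum_{i,j=1}^k\mu_i\mu_j\,d(x_i,x_j)^2\leq 2\sum_{i=1}^k\mu_i\,d(x_0,x_i)^2
\end{equation}
holds for all points $x_0,\ldots,x_k$ and all $\mu_i\geq 0$ with sum $1$, see \cite{LS}, \cite{St99}.
\end{itemize}

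Let $p,q_1,\ldots,q_k\in\hL$ and let $\lambda_1,\ldots,\lambda_k\geq 0$ have sum $\sigma>0$. Apply \eqref{eq:LSS} in $\Cone(\hL)$ with $x_i=\sigma q_i$ and $\mu_i=\lambda_i/\sigma$, once for $x_0=0$ and once for $x_0=p$. This gives
\begin{align}
\sum_{i,j}\lambda_i\lambda_j\ip{q_i}{q_j}&\geq 0, \label{eq:copos}\\
\sum_{i,j}\lambda_i\lambda_j\ip{q_i}{q_j}&\geq 2\sum_i\lambda_i\ip{p}{q_i}-1. \label{eq:sturm}
\end{align}
Both also hold when $\sigma=0$. For $a,b,x\in \hL$ one has
\begin{equation}
\label{eq:antipode}
d(a,b)=\pi\quad\Longrightarrow\quad d(a,x)+d(x,b)=\pi .
\end{equation}
Indeed, \eqref{eq:copos} with weights $1,1,t$ at $a,b,x$ and with $t\to 0$ gives $\ip{a}{x}+\ip{b}{x}\geq 0$. So the sum in \eqref{eq:antipode} is at most $\pi$, and the triangle inequality does the rest.

\par
Now let $w$ divide a geodesic from $u$ to $v$ of $\Cone(U)$ in the ratio $t:(1-t)$. For each $y$ in the cone, the $\mathrm{CAT}(0)$ inequality reads
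\begin{equation}
\label{eq:cat0}
d(w,y)^2\leq (1-t)\,d(u,y)^2+t\,d(v,y)^2-t(1-t)\,d(u,v)^2.
\end{equation}
Take $y=sx$ with $x\in U$, expand, divide by $s$ and let $s\to\infty$. One finds
\begin{equation}
\label{eq:concave}
\ip{w}{x}\geq (1-t)\ip{u}{x}+t\ip{v}{x}.
\end{equation}
In $\Cone(\hL)$, both inequalities are reversed.

\par
If $m$ lies between $a$ and $b$, in $U$ or in $\hL$, and $0<d(a,b)<\pi$, then the cone over a geodesic from $a$ to $b$ through $m$ is a plane sector. In this sector, $\sin d(a,b)\, m=\sin d(m,b)\, a+\sin d(a,m)\, b$. By homogeneity we obtain, for every point $x$,
\begin{align}
\sin d(a,b)\,\ip{m}{x}&\geq \sin d(m,b)\,\ip{a}{x}+\sin d(a,m)\,\ip{b}{x} &&\mbox{in $U$,} \label{eq:U}\\
\sin d(a,b)\,\ip{m}{x}&\leq \sin d(m,b)\,\ip{a}{x}+\sin d(a,m)\,\ip{b}{x} &&\mbox{in $\hL$.} \label{eq:L}
\end{align}

\subsection{Barycenters}
\label{sec:bary}
Let $(a_i)_{i\in I}$ be any family of points of $U$. Write $\Lambda$ for the set of finitely supported functions $\lambda:I\to[0,\infty)$. For $\lambda\in\Lambda$ and $y\in\Cone(U)$, put
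$$
h_\lambda(y)=\sum_i\lambda_i\ip{y}{a_i},\qquad
\psi_\lambda(y)=2h_\lambda(y)-|y|^2,\qquad
N(\lambda)=\sup_y\psi_\lambda(y).
$$
In this subsection all distances are those of $\Cone(U)$. The next lemma is the usual construction of barycenters with the variance inequality (see \cite{St03}), written for weights which are not normalized.

\begin{lemma}
\label{lemma:bary}
The function $\psi_\lambda$ attains its supremum at a unique point $b(\lambda)$. One has $N(\lambda)=|b(\lambda)|^2$ and, for all $y\in \Cone(U)$,
\begin{align}
\psi_\lambda(y)&\leq N(\lambda)-d(y,b(\lambda))^2, \label{eq:var}\\
h_\lambda(y)&\leq\ip{y}{b(\lambda)}. \label{eq:jensen}
\end{align}
Moreover,
\begin{equation}
\label{eq:gram}
\sum_{i,j}\lambda_i\lambda_j\ip{a_i}{a_j}\leq N(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi_\lambda$ is continuous and bounded above. For $u,v,w,t$ as in \eqref{eq:cat0}, that inequality with $y=0$ and \eqref{eq:concave} give
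$$
\psi_\lambda(w)\geq(1-t)\psi_\lambda(u)+t\psi_\lambda(v)+t(1-t)\,d(u,v)^2 .
$$
With $t=1/2$, this shows that maximizing sequences are Cauchy, so there is a unique maximum point $b=b(\lambda)$. With $u=b$, $v=y$ and $t\to 0$, it gives \eqref{eq:var}.

\par
The function $s\mapsto\psi_\lambda(sb)=2sh_\lambda(b)-s^2|b|^2$ is maximal at $s=1$. Hence $h_\lambda(b)=|b|^2=N(\lambda)$, and expanding \eqref{eq:var} yields \eqref{eq:jensen}. Finally,
$$
\sum_{i,j}\lambda_i\lambda_j\ip{a_i}{a_j}=\sum_i\lambda_i h_\lambda(a_i)\overset{\eqref{eq:jensen}}{\leq}\sum_i\lambda_i\ip{a_i}{b}=h_\lambda(b)=N(\lambda),
$$
which is \eqref{eq:gram}.
\end{proof}

The following result takes the place of a compactness argument.

\begin{prop}
\label{prop:dual}
Let $(c_i)_{i\in I}$ be real numbers and let $\lambda^0\in\Lambda$. Put
$$
D(\lambda)=2\sum_i\lambda_ic_i-N(\lambda),\qquad M=\sup\{D(\lambda) : \lambda\in\Lambda,\ \lambda\geq\lambda^0\},
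$$
and suppose that $M<\infty$. Let $\lambda^k\geq\lambda^0$, for $k\geq 1$, be elements of $\Lambda$ with $D(\lambda^k)\to M$. Then the points $b(\lambda^k)$ converge to some $w\in\Cone(U)$, and
$$
\ip{w}{a_i}\geq c_i \mbox{ for all $i\in I$}.
$$
\end{prop}

\begin{proof}
Let $\lambda,\mu\geq\lambda^0$ and put $\nu=(\lambda+\mu)/2$ and $y=b(\nu)$. By \eqref{eq:var},
\begin{align*}
2N(\nu)=\psi_\lambda(y)+\psi_\mu(y)&\leq N(\lambda)+N(\mu)-d(y,b(\lambda))^2-d(y,b(\mu))^2\\
&\leq N(\lambda)+N(\mu)-\tfrac12\, d(b(\lambda),b(\mu))^2 .
\end{align*}
Since $\nu\geq\lambda^0$, it follows that
$$
\tfrac12\, d(b(\lambda),b(\mu))^2\leq 2D(\nu)-D(\lambda)-D(\mu)\leq 2M-D(\lambda)-D(\mu).
$$
So the sequence $b(\lambda^k)$ is Cauchy. Let $w$ be its limit.

\par
Fix $i\in I$ and $t>0$. Given $\lambda\geq\lambda^0$, let $\lambda'$ be obtained from $\lambda$ by adding $t$ to $\lambda_i$. Put $y=b(\lambda')$ and $\delta=d(y,b(\lambda))$. By \eqref{eq:var}, and since $\ip{\cdot}{a_i}$ is $1$-Lipschitz,
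\begin{align*}
N(\lambda')=\psi_\lambda(y)+2t\ip{y}{a_i}&\leq N(\lambda)-\delta^2+2t\ip{b(\lambda)}{a_i}+2t\delta\\
&\leq N(\lambda)+2t\ip{b(\lambda)}{a_i}+t^2 .
\end{align*}
Therefore
$$
M\geq D(\lambda')\geq D(\lambda)+2t\big(c_i-\ip{b(\lambda)}{a_i}\big)-t^2 .
$$
Taking $\lambda=\lambda^k$ and $k\to\infty$, we find $c_i-\ip{w}{a_i}\leq t/2$. Now let $t\to 0$.
\end{proof}

\subsection{Round spheres}
Call a subset $C$ of a round sphere \emph{convex} if it is nonempty, closed, and contains the midpoint of any two of its points at distance $<\pi$. The next lemma is classical; compare \cite{Gad}.

\begin{lemma}
\label{lemma:hilbert}
Let $C$ be a convex subset of the unit sphere $S$ of a Hilbert space $H$. Then either $C$ is the unit sphere of a closed subspace of $H$, or some point of $C$ is a center of $C$. In particular, if $C$ lies in no hemisphere of $S$, then $C=S$.
\end{lemma}

\begin{proof}
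The set $C$ contains the shortest arc between any two of its points at distance $<\pi$. So $K=\{sx : s\geq 0,\ x\in C\}$ is a closed convex cone. Let $K^*$ be the set of vectors having nonnegative inner product with all of $K$. If $K$ is not a subspace, take $x\in K$ with $-x\notin K$. Separating $-x$ from $K$ gives $w\in K^*$ with $\ip{w}{x}>0$. Let $v$ be the point of $K$ nearest to $w$. Then $v-w\in K^*$, so $v\in K\cap K^*$ and $\ip{v}{x}\geq\ip{w}{x}>0$. Thus $v\neq 0$, and $v/|v|\in C$ is a center of $C$.

\par
The last assertion follows, since the unit sphere of a proper closed subspace lies in a hemisphere.
\end{proof}

The next lemma could also be deduced from the splitting theorem \cite{Mit}. We give a direct argument.

\begin{lemma}
\label{lemma:pole}
Every round sphere $S\subsetneq L$ has a pole in $L$.
\end{lemma}

\begin{proof}
Identify $S$ with the unit sphere of a Hilbert space $H$. For $x\in\hL$, define $\ell_x:H\to\RR$ by $\ell_x(sq)=s\ip{x}{q}$ for $s\geq 0$ and $q\in S$. This function is positively homogeneous, and it is odd by \eqref{eq:antipode}. So it is linear on each line through $0$. By \eqref{eq:L}, one has $\ell_x(u+v)\leq\ell_x(u)+\ell_x(v)$ for linearly independent $u,v$. Being odd and subadditive, $\ell_x$ is linear, and its norm is at most $1$.

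\par
Fix $x\in L\setminus S$. If $\ell_x=0$, then $x$ is a pole. Otherwise, $\ell_x=\cos t\cdot\ell_a$ for some $a\in S$ and $0\leq t<\pi/2$. Evaluating at $a$ gives $t=d(x,a)$, so $t>0$ and $d(x,-a)=\pi-t$ lies in $(\pi/2,\pi)$. Let $p\in\hL$ lie between $x$ and $-a$, with
$$
d(x,p)=\pi/2-t,\qquad d(p,-a)=\pi/2 .
$$
By \eqref{eq:L} we have $\ell_p\leq c\,\ell_a$ for some real number $c$. Both sides are linear, so they are equal, and evaluating at $-a$ gives $c=0$. Hence $p$ is a pole of $S$ in $\hL$.

\par
Let $p'\in \hL$ be any point with the same two distances to $x$ and $-a$. It is a pole as well. Since $x$ lies between $a$ and $p$, and $d(a,p)=\pi/2$, inequality \eqref{eq:L} gives
$$
\sin t=\ip{x}{p'}\leq\cos t\,\ip{a}{p'}+\sin t\,\ip{p}{p'}=\sin t\,\ip{p}{p'} .
$$
So $p'=p$, and $p\in L$ by Lemma \ref{lemma:ultra}.
\end{proof}

\section{Proofs of the main results}
\label{sec:proof}

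For a short map $f:Q\to U$, we use the notation of Section \ref{sec:bary} with $I=Q$ and $a_q=f(q)$. For a finitely supported function $\mu:Q\to\RR$, put
$$
G(\mu)=\sum_{q,q'}\mu_q\mu_{q'}\ip{q}{q'}.
$$
Since $f$ is short, $\ip{q}{q'}\leq\ip{f(q)}{f(q')}$ for all $q,q'$. Together with \eqref{eq:gram}, this gives
\begin{equation}
\label{eq:chain}
G(\lambda)\leq\sum_{q,q'}\lambda_q\lambda_{q'}\ip{f(q)}{f(q')}\leq N(\lambda) \mbox{ for all $\lambda\in\Lambda$}.
\end{equation}

\subsection{Maps whose image has a center}

\begin{prop}[{\cite[Theorem 5.1]{AKP11}}]
\label{prop:center}
Let $Q\subset L$, let $f:Q\to U$ be short and let $z$ be a center of $f(Q)$. Then $f$ has a short extension $L\to U$ whose image has $z$ as a center.
\end{prop}

\begin{proof}
By Zorn's lemma it is enough to extend $f$ to one point $p\in L\setminus Q$, keeping $z$ as a center. We use Proposition \ref{prop:dual} with $c_q=\ip{p}{q}$ and $\lambda^0=0$. By \eqref{eq:sturm} and \eqref{eq:chain}, one has $M\leq 1$.

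\par
For each $\lambda\in\Lambda$, the function
$$
s\mapsto D(s\lambda)=2s\sum_q\lambda_qc_q-s^2N(\lambda)
$$
is bounded above on $[0,\infty)$. So it has a maximum point $s$, and there $D(s\lambda)=N(s\lambda)$. We can thus choose the sequence $\lambda^k$ with $|b(\lambda^k)|^2=N(\lambda^k)=D(\lambda^k)\leq 1$. Moreover, $\ip{z}{b(\lambda^k)}\geq h_{\lambda^k}(z)\geq 0$ by \eqref{eq:jensen}. The limit $w$ therefore satisfies
$$
|w|\leq 1,\qquad\ip{w}{z}\geq 0,\qquad\ip{w}{f(q)}\geq\ip{p}{q} \mbox{ for all $q\in Q$}.
$$

\par
For $t\in[0,1]$, let $w_t$ be twice the midpoint of $w$ and $tz$ in $\Cone(U)$. This is a continuous path with $w_0=w$. By \eqref{eq:concave}, $\ip{w_t}{x}\geq\ip{w}{x}+t\ip{z}{x}$ for all $x\in U$. Hence
$$
|w_t|\geq\ip{w_t}{z}\geq t,\qquad\ip{w_t}{f(q)}\geq\ip{p}{q} \mbox{ for all $q\in Q$}.
$$
So $u=w_t$ has norm $1$ for some $t$, and is then a point of $U$ with $d(u,z)\leq\pi/2$. In particular $d(u,f(q))\leq\pi$, and the last inequality means that $d(u,f(q))\leq d(p,q)$. We send $p$ to $u$.
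\end{proof}

\subsection{Maps whose image has no center}

The key statement is the following. By \eqref{eq:copos}, it applies to every subset $Q$ of $\hL$.

\begin{prop}
\label{prop:rigid}
Let $Q$ be a metric space of diameter at most $\pi$ such that $G(\lambda)\geq 0$ for all $\lambda\in\Lambda$. Let $f:Q\to U$ be a short map whose image has no center. Then $f$ preserves distances, and $Q$ is isometric to a subset of a round sphere.
\end{prop}

\begin{proof}
Fix a finite set $F\subset Q$. We use Proposition \ref{prop:dual} with all $c_q=0$ and with $\lambda^0$ the indicator function of $F$. Here $D=-N\leq 0$, so $M<\infty$. The limit $w$ satisfies $\ip{w}{f(q)}\geq 0$ for all $q\in Q$. If $w\neq 0$, then $w/|w|$ is a center of $f(Q)$. So $w=0$, and $N(\lambda^k)=|b(\lambda^k)|^2\to 0$.

\par
Given $\varepsilon>0$, there is thus $\lambda\in\Lambda$ with $\lambda_q\geq 1$ for $q\in F$ and $N(\lambda)<\varepsilon$. By \eqref{eq:chain},
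$$
0\leq G(\lambda)\leq\sum_{q,q'}\lambda_q\lambda_{q'}\ip{f(q)}{f(q')}<\varepsilon .
$$
It follows that
$$
\sum_{q,q'}\lambda_q\lambda_{q'}\big(\ip{f(q)}{f(q')}-\ip{q}{q'}\big)<\varepsilon .
$$
All terms of this sum are nonnegative. Hence $0\leq\ip{f(q)}{f(q')}-\ip{q}{q'}<\varepsilon$ for $q,q'\in F$. Since $F$ and $\varepsilon$ are arbitrary and all distances involved are at most $\pi$, the map $f$ preserves distances.

\par
Next, let $\mu:Q\to[-1,1]$ be supported on $F$. With $\lambda$ as above, both $\lambda+\mu$ and $\lambda-\mu$ belong to $\Lambda$. So
$$
0\leq G(\lambda+\mu)+G(\lambda-\mu)=2G(\lambda)+2G(\mu)<2\varepsilon+2G(\mu).
$$
Thus $G(\mu)\geq 0$, and the kernel $\ip{q}{q'}$ is positive semidefinite on $Q$. It is therefore the Gram kernel of a family of unit vectors in a Hilbert space. The angle between the vectors attached to $q$ and $q'$ is $d(q,q')$.
\end{proof}

If the image of $f$ has no center, then the same is true for every extension of $f$. This allows us to enlarge the domain.

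\begin{lemma}
\label{lemma:mid}
Let $Q\subset L$ and let $f:Q\to U$ be a short map whose image has no center. Let $a,b\in Q$ with $0<d(a,b)<\pi$. Then $a$ and $b$ have exactly one midpoint $m$ in $L$, and $f$ has a short extension to $Q\cup\{m\}$.
\end{lemma}

\begin{proof}
Put $\theta=d(a,b)/2$. By Proposition \ref{prop:rigid}, $d(f(a),f(b))=2\theta$. Let $m'$ be the midpoint of $f(a)$ and $f(b)$ in $U$, and let $E\neq\emptyset$ be the set of all midpoints of $a$ and $b$ in $\hL$. We claim that
\begin{equation}
\label{eq:midshort}
d(m',f(x))\leq d(m,x) \mbox{ for all $m\in E$ and $x\in Q$}.
\end{equation}

\textbf{Case 1:} $d(m,x)<\pi$. The claim follows from
$$
\ip{m}{x}\overset{\eqref{eq:L}}{\leq}\frac{\ip{a}{x}+\ip{b}{x}}{2\cos\theta}
=\frac{\ip{f(a)}{f(x)}+\ip{f(b)}{f(x)}}{2\cos\theta}
\overset{\eqref{eq:U}}{\leq}\ip{m'}{f(x)} .
$$

\textbf{Case 2:} $d(m,x)=\pi$. Then
$$
d(m',f(x))\leq\theta+d(f(a),f(x))= d(m,a)+d(a,x)\overset{\eqref{eq:antipode}}{=}\pi .
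$$

By \eqref{eq:midshort}, $f$ takes the value $m'$ on $E\cap Q$, and sending all of $E$ to $m'$ defines a short extension of $f$ to $Q\cup E\subset\hL$. Its image has no center, so it is injective by Proposition \ref{prop:rigid}. Hence $E$ is a single point, and this point lies in $L$ by Lemma \ref{lemma:ultra}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dich}]
The extension in case (i) is given by Proposition \ref{prop:center}.

\par
\textbf{Step 1.} We show that (ii) holds if (i) fails.

\par
Suppose that $f(Q)$ has no center; in particular, $Q\neq\emptyset$. By Zorn's lemma, $f$ has a maximal short extension $\varphi:S\to U$ with $S\subset L$. As $U$ is complete, $S$ is closed in $L$, hence complete. The set $\varphi(S)$ has no center. By Proposition \ref{prop:rigid}, $\varphi$ preserves distances, and $S$ is isometric to a subset $C$ of the unit sphere of a Hilbert space. By Lemma \ref{lemma:mid} and maximality, any two points of $S$ at distance $<\pi$ have a midpoint in $S$. Such midpoints are unique in a round sphere, so $C$ is convex.

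\par
No point $s\in S$ is a center of $Q$, since $\varphi(s)$ would then be a center of $f(Q)$. A fortiori, no point of $C$ is a center of $C$. By Lemma \ref{lemma:hilbert}, $S$ is a round sphere, and we have just seen that $Q$ lies in none of its hemispheres. Finally, a pole of $\varphi(S)$ would be a center of $f(Q)$.

\par
\textbf{Step 2.} We show that (i) fails if (ii) holds.

\par
Let $S$ and $\varphi$ be as in (ii), and suppose that $z$ is a center of $f(Q)$. The set
$$
\{x\in S : \ip{\varphi(x)}{z}\geq 0\}
$$
contains $Q$, and it is convex by \eqref{eq:U}. So it equals $S$, by Lemma \ref{lemma:hilbert}. For $x\in S$, the points $\varphi(x)$ and $\varphi(-x)$ are at distance $\pi$ from each other and at distance at most $\pi/2$ from $z$. Hence $z$ is a pole of $\varphi(S)$, a contradiction.

\par
\textbf{Step 3.} We determine the extensions of $f$ in case (ii).

\par
Let $S$ and $\varphi$ be as in (ii). It is enough to show that every maximal short extension $\varphi':S'\to U$ of $f$ equals $\varphi$. By Step 2, $f(Q)$ has no center. So by Step 1, $S'$ is a round sphere, $\varphi'$ preserves distances, and $Q$ lies in no hemisphere of $S'$. Consider the closed set
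$$
T=\{x\in S\cap S' : \varphi(x)=\varphi'(x)\},
$$
which contains $Q$. Let $a,b\in T$ with $0<d(a,b)<\pi$. By Lemma \ref{lemma:mid} applied to $\varphi'$, their midpoints in $S$ and in $S'$ coincide. Both $\varphi$ and $\varphi'$ send this point to the unique midpoint of $\varphi(a)$ and $\varphi(b)$ in $U$. Thus $T$ is convex in $S$ and in $S'$. By Lemma \ref{lemma:hilbert}, $S=T=S'$, and so $\varphi=\varphi'$.
\end{proof}

We close with some consequences. Say that $(L,U)$ has the \emph{extension property} if every short map from a subset of $L$ to $U$ has a short extension to $L$.

\begin{theo}
\label{theo:pairs}
The pair $(L,U)$ has the extension property if and only if $\varphi(S)$ has a pole in $U$ for every round sphere $S\subsetneq L$ and every distance preserving map $\varphi:S\to U$. This is so in each of the following cases.
\begin{itemize}
\item[a)] No two points of $L$ are at distance $\pi$.
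\item[b)] The space $U$ is geodesic, and no proper subset of $L$ is isometric to the circle of length $2\pi$.
\item[c)] The space $L$ has finite dimension $n\geq 1$, and $U$ is a spherical building of dimension at least $n$.
\end{itemize}
\end{theo}

\begin{proof}
The equivalence follows from Theorem \ref{theo:dich}, since a map $\varphi$ whose image has no pole is itself in case (ii). In case a), $L$ contains no round sphere. In case b), $S$ consists of two points, and a midpoint of their images is a pole.

\par
In case c), let $k\leq n$ be the dimension of $S$. The space $\Cone(L)$ has curvature $\geq 0$ and dimension $n+1$, and it contains $\Cone(S)=\RR^{k+1}$. If $k=n$, then the splitting theorem \cite[Theorem 10.5.1]{BBI} gives $\Cone(L)=\Cone(S)$, that is, $L=S$. So $k<n$. A convex subset of a spherical building which is isometric to a convex subset of a unit sphere lies in an apartment \cite[Proposition 3.9.1]{KL}. Hence $\varphi(S)$ lies in a round sphere of dimension $>k$ in $U$, and it has a pole there.
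\end{proof}

For $L=U=\mathbb{S}^n$, case c) is Valentine's theorem \cite{Val}.

\begin{theo}
\label{theo:conseq}
$ $
\begin{itemize}
\item[a)] For $0<c<1$, every $c$-Lipschitz map from a subset of $L$ to $U$ has a $c$-Lipschitz extension to $L$.
\item[b)] Let $X\subsetneq L$ be nonempty, closed, and $\mathrm{CAT}(1)$ for the restricted metric. There is a short retraction $L\to X$ if and only if $X$ is not a round sphere.
\item[c)] A short map $L\to U$ is homotopic to a constant, unless $L$ is a round sphere and the map preserves distances.
\end{itemize}
\end{theo}

\begin{proof}
For a), the space $(L,c\,d)$ has curvature $\geq 1$ and diameter $<\pi$, so Theorem \ref{theo:pairs} a) applies to it.

\par
For b), apply Theorem \ref{theo:dich} to the identity map of $X$, with $Q=U=X$. In case (i) we obtain a short retraction. In case (ii) there is none, because the injective map $\varphi:S\to X$ is the identity on $X$, so that $S=X\neq L$. This also shows that $X$ is a round sphere in case (ii). Conversely, a round sphere has no center in itself.

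\par
For c), apply Theorem \ref{theo:dich} with $Q=L$. In case (i), the image lies in a closed ball of radius $\pi/2$, and such a ball contracts to its center along geodesics \cite[II.1.4]{BH}. In case (ii), $L=S$ and the map is $\varphi$.
\end{proof}

\begin{thebibliography}{AKP24}

\bibitem[AKP11]{AKP11}
S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{Alexandrov meets Kirszbraun}, Proceedings of the G\"okova Geometry-Topology Conference 2010, International Press, 2011, 88--109. Numbering as in arXiv:1012.5636.

\bibitem[AKP24]{AKP24}
S.~Alexander, V.~Kapovitch and A.~Petrunin, \emph{Alexandrov geometry: foundations}, Graduate Studies in Mathematics 236, American Mathematical Society, 2024.

\bibitem[BBI01]{BBI}
D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem[BGP92]{BGP}
Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no.~2, 1--58.

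\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren der mathematischen Wissenschaften 319, Springer, 1999.

\bibitem[Gad52]{Gad}
J.~W.~Gaddum, \emph{A theorem on convex cones with applications to linear inequalities}, Proc. Amer. Math. Soc. \textbf{3} (1952), 957--960.

\bibitem[Kir34]{Kir}
M.~D.~Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. \textbf{22} (1934), 77--108.

\bibitem[KL97]{KL}
B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{86} (1997), 115--197.

\bibitem[LS97]{LS}
U.~Lang and V.~Schroeder, \emph{Kirszbraun's theorem and metric spaces of bounded curvature}, Geom. Funct. Anal. \textbf{7} (1997), 535--560.

\bibitem[Mit10]{Mit}
A.~Mitsuishi, \emph{A splitting theorem for infinite dimensional Alexandrov spaces with nonnegative curvature and its applications}, Geom. Dedicata \textbf{144} (2010), 101--114.

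\bibitem[Stu99]{St99}
K.-T.~Sturm, \emph{Metric spaces of lower bounded curvature}, Exposition. Math. \textbf{17} (1999), 35--47.

\bibitem[Stu03]{St03}
K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338, American Mathematical Society, 2003, 357--390.

\bibitem[Val45]{Val}
F.~A.~Valentine, \emph{A Lipschitz condition preserving extension for a vector function}, Amer. J. Math. \textbf{67} (1945), 83--93.

\bibitem[Yok12]{Yok}
T.~Yokota, \emph{A rigidity theorem in Alexandrov spaces with lower curvature bound}, Math. Ann. \textbf{353} (2012), 305--331.

\end{thebibliography}
\end{document}
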